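# On the large deviations of first-return times of balls in chaotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-return time of a set is the earliest instant at which the set meets its own image. We compute the exact exponent of the probability that a ball of radius $\varepsilon$ first returns at time $k\sim t\log(1/\varepsilon)$, for every Gibbs measure on a mixing conformal repeller or conformal hyperbolic set. This yields a full large deviation principle, with a rate function expressed through the topological pressure. A formula conjectured by Mantica and Vaienti, in terms of Rényi entropies, is false in general: it holds, with linear interpolation, exactly when all periodic orbits have the same Lyapunov exponents. On surfaces the rate function need not even be monotone below the typical time. We also obtain the rate function for ergodic toral endomorphisms of any dimension.

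## 1. Introduction

Recurrence is among the oldest themes of dynamics, and its quantitative side ties the times at which orbits come back to entropies, dimensions and Lyapunov exponents. This paper concerns the return of a set rather than that of a point. Let $T$ be a continuous map of a compact metric space $X$, preserving a probability measure $\mu$. For $A\subset X$ put

$$\tau(A)=\min\{k\ge1:\ T^kA\cap A\neq\emptyset\}.$$

We take for $A$ the open ball $B_\varepsilon(x)$ of $X$, write $L=\log(1/\varepsilon)$, and study the distributions

$$p(\varepsilon,k)=\mu\{x:\ \tau(B_\varepsilon(x))=k\},\qquad P(\varepsilon,k)=\sum_{i\le k}p(\varepsilon,i).$$

Balls that return early are the main obstacle to Poisson laws for visits to small sets, so bounds on $P$ enter the proofs of such laws [7, 11]. The true size of $p$ and $P$ was investigated, heuristically and numerically, by Mantica and Vaienti [14]. Let $\eta$ be the almost sure limit of $\tau(B_\varepsilon(x))/L$, and let $H$ be the Rényi entropy function of $\mu$. They proposed that, for $0<\delta<1$,

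$$\lim_{\varepsilon\to0}\frac{\log p(\varepsilon,\delta\eta L)}{\log\varepsilon}=\eta\,(1-\delta)\,H\Big(\frac1\delta-1\Big).\tag{1}$$

This is their principal formula for expanding maps of the interval. They state it also for the cat map, and conjecture it for sufficiently mixing systems. (The conjecture is printed with $1/\eta$ in place of $\eta$, but both special cases require $\eta$.)

We determine the limit on the left of (1), for times both shorter and longer than the typical one. It differs from the right side because the balls that return at an unusual time also expand at an unusual rate.

The paper is arranged as follows. Sect. 2 recalls earlier work and fixes the setting. Sect. 3 introduces the rate function and states the main theorem, which is proved in Sect. 4. Sect. 5 decides when (1) holds and treats expanding maps. Sect. 6 deals with surface diffeomorphisms, and Sect. 7 with linear maps of tori.

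## 2. Review of known results and definitions

For cylinders of length $n$ in systems of positive entropy with specification, the first-return time is almost surely asymptotic to $n$ [4, 17]. Under $\psi$-mixing assumptions, Abadi and Vaienti [3] and Haydn and Vaienti [10] showed that the probability of a return before time $\delta n$ decays at the rate $(1-\delta)H(1/\delta-1)$ when $1/\delta$ is an integer, with linear interpolation in between. See [2] for an extension.

For balls, Saussol, Troubetzkoy and Vaienti [17, 18] identified $\eta$ for interval maps and surface diffeomorphisms. The estimates on $P(\varepsilon,tL)$ that we know of are upper bounds for small $t$ [7, 8, 11]. Those of [8], and the treatment of a toral example in [18], combine the closing lemma with a count of periodic points, as we shall do. The large deviation theorems of [1, 8, 9] concern a different quantity, the return time of the point $x$ itself.

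Until Sect. 7, $T$ is of class $C^{1+\alpha}$ and $X$ is an infinite, topologically mixing set of one of two kinds.

* **(E)** $X$ is a conformal repeller. We put $\psi_+=\log\|DT\|$.
* **(H)** $X$ is a locally maximal hyperbolic set of a diffeomorphism whose derivative is conformal on $E^u$ and on $E^s$, which is automatic on surfaces. We put $\psi_+=\log\|DT|E^u\|$ and $\psi_-=-\log\|DT|E^s\|$.

Replacing $\psi_\pm$ by Birkhoff averages, which changes them by coboundaries, we may assume that they are positive. Formulas are written for case (H). *In case (E) all terms with the subscript $-$ are to be dropped.*

Let $\mathcal P$ denote the topological pressure. The measure $\mu$ is the equilibrium state of a Hölder function $\phi$ with $\mathcal P(\phi)=0$. Its Rényi entropies are $H(\beta)=-\mathcal P((1+\beta)\phi)/\beta$. We write $\nu(g)=\int g\,d\nu$, and for an invariant probability $\nu$ we set

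$$\eta(\nu)=\frac1{\nu(\psi_+)}+\frac1{\nu(\psi_-)},\qquad \eta=\eta(\mu),\qquad t_{\max}=\frac1{\min_\nu\nu(\psi_+)}+\frac1{\min_\nu\nu(\psi_-)}.$$

For an interval of integers $J$, let $S_Jg=\sum_{i\in J}g\circ T^i$ and

$$B_J(x,\rho)=\{y\in X:\ d(T^ix,T^iy)\le\rho\ \text{ for all } i\in J\}.$$

Let $\mathrm{Fix}_k=\{z:T^kz=z\}$. The following facts are classical [5, 12, 16]. In them $\rho_0>0$ is a small constant, and $C$ denotes constants that may change from line to line.

* **(A1)** There is $\theta<1$ such that $y\in B_{[a,b)}(x,\rho_0)$ implies $d(T^ix,T^iy)\le C\theta^{\min(i-a,b-i)}$ for $a\le i<b$. Hence the sums $S_{[a,b)}$ of a Hölder function at $x$ and $y$ differ by a bounded amount. Also, two points of $\mathrm{Fix}_k$ that stay $\rho_0$-close for $k$ consecutive times coincide.
* **(A2)** *Closing.* If $d(y,T^ky)$ is small, some $z\in\mathrm{Fix}_k$ has $d(y,z)\le C\,d(y,T^ky)$.
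* **(A3)** *Specification.* For each $\rho>0$ there is $G$ with this property. Any orbit segments placed on arcs of $\mathbb Z/k\mathbb Z$, each followed by at least $G$ free times, are $\rho$-shadowed by a point of $\mathrm{Fix}_k$.
* **(A4)** *Gibbs property.* For fixed $\rho\le\rho_0$ we have $\mu(B_J(x,\rho))\asymp e^{S_J\phi(x)}$. For Hölder $g$, the sum of $e^{S_{[0,n)}g}$ over an $(n,\rho)$-separated set is at most $Ce^{n\mathcal P(g)}$.
* **(A5)** The entropy $h(\nu)$ is affine and upper semicontinuous. Hölder functions have unique equilibrium states, of positive entropy; in particular $\max_\nu\nu(\phi)<0$. The function $s\mapsto\mathcal P(\phi+s\psi_\pm)$ is analytic, with positive second derivative unless $\psi_\pm$ is cohomologous to a constant.

The next fact follows from the Brin–Katok theorem [6] and Birkhoff's theorem.

* **(A6)** Let $\nu$ be ergodic and $\gamma>0$. For all small $\rho$, and then all large $N$, there is an $(N,3\rho)$-separated set of at least $e^{N(h(\nu)-\gamma)}$ points on which the $N$-step averages of $\phi,\psi_\pm$ are within $\gamma$ of their $\nu$-integrals.

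Balls are compared with orbit segments by stopping times, as in the Moran covers of [15]. Let $n_+(x)$ and $n_-(x)$ be the least integers with

$$S_{[0,n_+)}\psi_+(x)\ge L,\qquad S_{[-n_-,0)}\psi_-(x)\ge L.$$

The *window* of $x$ is $J=[-n_-,n_+)$. We write $J^{\pm c}$ for $J$ lengthened or shortened by $c$ at both ends, or at the right end only in case (E).

**Lemma 1.** *Given $\rho\le\rho_0$ and $K\ge1$, there is $c$ such that, for all $x$ and all small $\varepsilon$,*

$$B_{J^{+c}}(x,\rho)\subset B_\varepsilon(x),\qquad B_{K\varepsilon}(x)\subset B_{J^{-c}}(x,\rho).$$

*Consequently:*

* $\mu(B_{K\varepsilon}(x))\asymp e^{S_J\phi(x)}$;
* $n_\pm(y)=n_\pm(x)+O(1)$ *for* $y\in B_{K\varepsilon}(x)$;
* $\tau(B_\varepsilon(x))\le n_+(x)+n_-(x)+O(1)$.

*Proof.* In case (E), conformality and bounded distortion give $d(T^ix,T^iy)\asymp e^{S_{[0,i)}\psi_+(x)}d(x,y)$ as long as the orbits stay close.

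In case (H), let $w$ be the intersection of the local unstable manifold of $x$ with the local stable manifold of $y$. As long as the orbits stay close, transversality gives $d(T^ix,T^iy)\asymp d(T^ix,T^iw)+d(T^iw,T^iy)$. For $i\ge0$ we also have

$$d(T^ix,T^iw)\asymp e^{S_{[0,i)}\psi_+(x)}d(x,w),\qquad d(T^{-i}w,T^{-i}y)\asymp e^{S_{[-i,0)}\psi_-(x)}d(w,y),$$

while these two pairs contract in the opposite time directions.

The inclusions follow, since $\psi_\pm$ are bounded and bounded away from zero. The three consequences come from (A4), (A1) and (A3), respectively. ∎

## 3. Periodic orbits and the rate function

A ball that returns at time $k$ lies near a point of $\mathrm{Fix}_k$. Summing over such points is the idea of Sect. 5 of [14]. To evaluate the sum, we record how often the window passes over each part of the period.

Consider an interval $[-m_-,m_+)$ with $m_++m_-\ge k$. For $r\in[0,k)$, let $j_+$ and $j_-$ count the integers congruent to $r$ modulo $k$ in $[0,m_+)$ and in $[-m_-,0)$. Put $j=(j_+,j_-)$ and $|j|=j_++j_-$.

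Write $m_+=ak+u$ and $m_-=bk+v$ with $0\le u,v<k$. The first $u$ residues have $j_+=a+1$ and the others have $j_+=a$. The last $v$ residues have $j_-=b+1$ and the others have $j_-=b$. Hence $[0,k)$ splits into consecutive arcs $U_j$, possibly empty, on which $j$ takes in order the values in one of the lists

$$\begin{aligned}&(a+1,b),\ (a,b),\ (a,b+1)&&(a,b\ge0,\ a+b\ge1),\\&(a+1,b),\ (a+1,b+1),\ (a,b+1)&&(a,b\ge0).\end{aligned}$$

In case (E) the list is $m+1,\ m$, with $m\ge1$.

We call these lists *cells*, denoted by $\Delta$. They are the vertex sets of a triangulation of the part of the positive quadrant where $|j|\ge1$. Conversely, every cell and every splitting into arcs arise in this way, from $m_\pm=\sum_jj_\pm|U_j|$. For $z\in\mathrm{Fix}_k$,

$$S_{[0,m_+)}g(z)=\sum_{j\in\Delta}j_+S_{U_j}g(z),\qquad S_{[-m_-,0)}g(z)=\sum_{j\in\Delta}j_-S_{U_j}g(z).\tag{2}$$

This suggests the rate function. For $s=(s_+,s_-)\in\mathbb R^2$ let $g_{j,s}=|j|\phi+j_+s_+\psi_++j_-s_-\psi_-$. For $t>0$ define

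$$I_\Delta(t)=\sup_s\Big\{s_++s_--t\max_{j\in\Delta}\mathcal P(g_{j,s})\Big\},\qquad I(t)=\min_\Delta I_\Delta(t).\tag{3}$$

Put also $I(0)=\min_\nu\{-\eta(\nu)\nu(\phi)\}$, the minimum being over invariant probabilities. For a repeller, (3) reads

$$I(t)=\min_{m\ge1}\ \sup_{s\in\mathbb R}\Big\{s-t\max_{j\in\{m,m+1\}}\mathcal P(j\phi+js\psi_+)\Big\}.$$

**Theorem 1.** *In cases (E) and (H) the following hold.*

*(i) If $\varepsilon\to0$ and the integers $k$ satisfy $k/L\to t\in(0,t_{\max})$, then*

$$\frac{\log p(\varepsilon,k)}{\log\varepsilon}\longrightarrow I(t).$$

*(ii) $I$ is finite and continuous on $[0,t_{\max}]$, is infinite beyond, and vanishes only at $\eta$.*

*(iii) $\tau(B_\varepsilon(x))/L$ satisfies the large deviation principle under $\mu$, with speed $L$ and rate function $I$.*

We shall need a dual form of (3). Extend the entropy to finite invariant measures by $h(a\nu)=ah(\nu)$. A *configuration* on $\Delta$ is a family $(\nu_j)_{j\in\Delta}$ of finite invariant measures, some possibly zero, such that

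$$\sum_jj_+\nu_j(\psi_+)=1,\qquad\sum_jj_-\nu_j(\psi_-)=1.\tag{4}$$

Its *mass*, *overlap* and *cost* are, respectively,

$$\sum_j\nu_j(1),\qquad\sum_j(|j|-1)\nu_j(1),\qquad F=-\sum_j\big(|j|\nu_j(\phi)+h(\nu_j)\big).$$

All three are affine functions on the convex set of configurations on $\Delta$.

**Lemma 2.**

*(a) $I_\Delta(t)$ is the least cost of a configuration of mass $t$ on $\Delta$, and is $+\infty$ if there is none.*

*(b) For every invariant probability $\nu$ and $0<t\le\eta(\nu)$,*

$$I(t)\le-\eta(\nu)\nu(\phi)-t\,h(\nu).\tag{5}$$

*(c) On $(0,\infty)$, $I$ is lower semicontinuous, is finite exactly for $t\le t_{\max}$, and vanishes only at $\eta$.*

*(d) For $0<t<t_{\max}$, $I(t)$ is the infimum of the costs of configurations of mass $t$ and positive overlap. Moreover, $I$ is continuous from the left at $t_{\max}$.*

*Proof.* (a) Consider

$$F+\sum_\pm s_\pm\Big(1-\sum_jj_\pm\nu_j(\psi_\pm)\Big)$$

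on the compact convex set of all families of mass $t$, without the constraint (4). This expression is affine in each of $s$ and $(\nu_j)$, and lower semicontinuous in $(\nu_j)$. By the variational principle, its minimum over the families is the expression in braces in (3). Its supremum over $s$ is $F$ if (4) holds, and $+\infty$ otherwise. Sion's minimax theorem [19] allows the two operations to be exchanged.

(b) The point $t^{-1}(1/\nu(\psi_+),1/\nu(\psi_-))$ has coordinate sum at least one. It therefore lies in the convex hull of a cell, with barycentric coordinates $\beta_j$. Take $\nu_j=t\beta_j\nu$.

(c) For $t$ in a compact subset of $(0,\infty)$, condition (4) leaves only finitely many cells. So the minimum in (3) exists and is lower semicontinuous. Condition (4) also shows that mass plus overlap is at most $t_{\max}$.

Let $\Delta_0$ be the cell $(1,0),(1,1),(0,1)$, or $2,1$ in case (E). Placing multiples of measures that minimize $\nu(\psi_\pm)$ at its vertices with $|j|=1$ gives a configuration $\nu^{\max}$ of mass $t_{\max}$. Placing multiples of $\mu$ there gives one of mass $\eta$ and cost zero. Their convex combinations, together with (b), reach every mass in $(0,t_{\max}]$. Finally,

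$$F=\sum_j(|j|-1)\big(-\nu_j(\phi)\big)+\sum_j\big(-\nu_j(\phi)-h(\nu_j)\big).$$

All terms are nonnegative. By (A5), they all vanish only if the overlap is zero and each $\nu_j$ is a multiple of $\mu$. This forces the mass to be $\eta$.

(d) Let $\nu$ be a minimizing configuration of mass $t$ with zero overlap. It can be regarded as a configuration on $\Delta_0$. We first produce a configuration $\nu'$ on $\Delta_0$ with smaller mass and positive overlap. In case (E) take $\nu_2'=\nu_1/2$ and $\nu_1'=0$. In case (H) take, for small $\beta>0$,

$$\nu'_{(1,1)}=\beta\nu_{(1,0)},\qquad\nu'_{(1,0)}=(1-\beta)\nu_{(1,0)},\qquad\nu'_{(0,1)}=\big(1-\beta\nu_{(1,0)}(\psi_-)\big)\nu_{(0,1)}.$$

If $t<t_{\max}$, some convex combination of $\nu'$ and $\nu^{\max}$ has mass $t$ and positive overlap. Mixing a small proportion of it with $\nu$ proves the first claim.

At $t=t_{\max}$ the overlap is necessarily zero. Mixing $\nu$ with $\nu'$ gives $\limsup_{t\uparrow t_{\max}}I(t)\le I(t_{\max})$, and (c) gives the opposite inequality. ∎

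## 4. Return times in conformal systems

We prove Theorem 1 by bounding $p(\varepsilon,k)$ from both sides.

### The upper bound

Let $k/L\to t>0$, and suppose that $\tau(B_\varepsilon(x))=k$. By (A2), $x\in B_{K\varepsilon}(z)$ for some $z\in\mathrm{Fix}_k$, with $K$ a constant. By Lemma 1, $k\le n_+(z)+n_-(z)+c'$ for a constant integer $c'\ge0$. Put $m_+=n_+(z)+c'$ and $m_-=n_-(z)$.

The pair $(m_+,m_-)$ takes $O(L^2)$ values. Each value determines a cell $\Delta$ and arcs $U_j$. Only finitely many cells occur as $\varepsilon\to0$, because $m_\pm/k$ is bounded.

By (2), $\sum_jj_\pm S_{U_j}\psi_\pm(z)=L+O(1)$. Hence Lemma 1 and (2) give, for any fixed $s$,

$$\mu(B_{K\varepsilon}(z))\le C_s\exp\Big(-(s_++s_-)L+\sum_{j\in\Delta}S_{U_j}g_{j,s}(z)\Big).$$

For each nonempty arc choose a maximal $(|U_j|,\rho_0/2)$-separated set. Assign to $z$ one point from each of these sets, namely a point that $\rho_0/2$-shadows its orbit along the arc. By (A1), the assignment is injective on $\mathrm{Fix}_k$ and changes the Birkhoff sums by $O(1)$. So (A4) yields

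$$\sum_{z\in\mathrm{Fix}_k}\exp\sum_jS_{U_j}g_{j,s}(z)\le C_s\exp\sum_j|U_j|\,\mathcal P(g_{j,s})\le C_s\exp\Big(k\max_{j\in\Delta}\mathcal P(g_{j,s})\Big).$$

Sum over $(m_+,m_-)$, and optimize $s$ separately for each cell. This gives

$$\limsup L^{-1}\log p(\varepsilon,k)\le-I(t)\qquad\text{for every }t>0.\tag{6}$$

We also need a bound for very short times. If $\nu$ is the invariant probability on the orbit of $z\in\mathrm{Fix}_k$, any sum of a bounded function $g$ over $n$ consecutive iterates of $z$ equals $n\nu(g)+O(k)$. Hence $n_\pm(z)=L/\nu(\psi_\pm)+O(k)$, and $S_J\phi(z)\le-LI(0)+O(k)$. Since $\#\mathrm{Fix}_k\le e^{Ck}$,

$$p(\varepsilon,k)\le e^{-LI(0)+Ck}\qquad\text{for all }k\ge1.\tag{7}$$

### The lower bound

We build periodic points by specification, as is usual for large deviation lower bounds [20]. The additional task is to exclude every return before time $k$. For this we insert a *marker*, a piece of orbit that occurs only once per period. The device is borrowed from symbolic coding.

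Let $k/L\to t\in(0,t_{\max})$. Fix a configuration $(\nu_j)$ of mass $t$, cost $F$ and overlap $2\kappa>0$. By Lemma 2(d), it suffices to prove

$$\liminf L^{-1}\log p(\varepsilon,k)\ge-F.\tag{8}$$

We may assume that each $\nu_j$ is a finite combination of ergodic measures. Indeed, the vector $(h,\nu(\phi),\nu(\psi_+),\nu(\psi_-))$ of an invariant probability is the barycentre of the vectors of its ergodic components. In finite dimension, a barycentre lies in the convex hull.

Split $[0,k)$ into arcs with $|U_j|=L\nu_j(1)+o(L)$. Subdivide each arc among the ergodic components of $\nu_j$, in proportion to their masses. Put $m_\pm=\sum_jj_\pm|U_j|$, so that

$$m_++m_--k=2\kappa L+o(L).\tag{9}$$

*Construction.* Fix a periodic orbit $\mathcal O$, a point $w\in X\setminus\mathcal O$, and a small $\gamma>0$. Choose $\rho<\min(\rho_0/2,\ d(w,\mathcal O)/10)$ so that (A6) applies to all the ergodic components. Let $G$ be given by (A3). Take $N$ so large that (A6) holds, and that $2G+1$ and the distortion constants of $\phi,\psi_\pm$ are at most $\gamma N$. Put $M=N+2G+1$. These numbers stay fixed as $\varepsilon\to0$. The constants in the terms $O(\gamma L)$ below do not depend on $\gamma$.

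Let $i_0=-m_-+\lfloor\kappa L\rfloor$. Cut $[i_0,i_0+k)$ into an initial piece, of length in $[3M,4M)$, followed by blocks of length $M$. Prescribe an orbit modulo $k$ as follows.

* On the initial piece, follow $\mathcal O$ for $2M$ steps and leave the remaining times free.
* On each block, visit $w$ at the first time, leave $G$ times free, follow an orbit segment of length $N$, and leave $G$ times free. The segment starts at any point of the set (A6) for the ergodic measure of the subarc in which the block begins.

By (A3), each choice of segments is $\rho$-shadowed by some $z\in\mathrm{Fix}_k$. Different choices give different points, by separation. For large $L$ we thus obtain a set $Z\subset\mathrm{Fix}_k$ with

$$\log\#Z\ge L\sum_jh(\nu_j)-O(\gamma L),$$

and with $S_{U_j}g(z)=L\nu_j(g)+O(\gamma L)$ for all $z\in Z$ and $g=\phi,\psi_\pm$. By (2) and (4), and since $\psi_\pm$ are bounded away from zero,

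$$n_\pm(z)=m_\pm+O(\gamma L).\tag{10}$$

Lemma 1 and (2) now give

$$\log\mu(B_\varepsilon(z))\ge L\sum_j|j|\nu_j(\phi)-O(\gamma L).$$

Take $\gamma$ so small that the error in (10) is less than $\kappa L/4$.

*The balls $B_\varepsilon(z)$, $z\in Z$, are disjoint.* If those of $z$ and $z'$ meet, then $z'\in B_{2\varepsilon}(z)\subset B_{J^{-c}}(z,\rho)$, where $J$ is the window of $z$. By (9) and (10), $J^{-c}$ is longer than $k$. So $z=z'$ by (A1).

*Every $x\in B_\varepsilon(z)$ has $\tau(B_\varepsilon(x))=k$.* The ball $B_\varepsilon(x)$ contains $z$, so its return time is at most $k$.

Call a time $i$ *marked* if $d(T^{i+n}z,\mathcal O)\le3\rho$ for $0\le n<2M$. Outside the initial piece, the orbit comes $\rho$-close to $w$ every $M$ steps. Therefore

$$\text{every marked time is congruent modulo }k\text{ to }i_0+r\text{ for some }|r|<2M.\tag{11}$$

Suppose that $B_\varepsilon(x)$ returns at a time $q<k$. Then some $y$ and its image $T^qy$ both lie in $B_{2\varepsilon}(z)\subset B_{J^{-c}}(z,\rho)$. Whenever $i$ and $i+q$ belong to $J^{-c}$, we get

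$$d(T^iz,T^{i+q}z)\le d(T^iz,T^i(T^qy))+d(T^{i+q}y,T^{i+q}z)\le2\rho.$$

By (9), (10) and the choice of $i_0$, this applies to all $i$ with $|i-i_0|\le\kappa L/2$. Then (A1) improves it to

$$d(T^iz,T^{i+q}z)\le C\theta^{\kappa L/4}\qquad\text{for }|i-i_0|\le\kappa L/4.\tag{12}$$

The orbit of $z$ is $\rho$-close to $\mathcal O$ on $[i_0,i_0+2M)$, so (12) shows that $i_0+q$ is marked. By (11), $q\equiv r\pmod k$ with $|r|<2M$. Moreover $r\ne0$, because $0<q<k$. As $z$ has period $k$, (12) holds with $r$ in place of $q$.

Choose $n\le2M$ with $2M\le n|r|<4M$, and apply this inequality $n$ times. For large $L$ the total error $2MC\theta^{\kappa L/4}$ is less than $\rho$, so $i_0+nr$ is marked. This contradicts (11) once $k>6M$.

It follows that

$$p(\varepsilon,k)\ge\sum_{z\in Z}\mu(B_\varepsilon(z))\ge e^{-LF-O(\gamma L)}.$$

Letting $\gamma\to0$ proves (8), and with (6) it proves part (i) of the theorem.

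### End of the proof

Part (i) holds along every sequence with $k/L\to t$, so a diagonal argument shows that $I$ is continuous on $(0,t_{\max})$. For small $t$, (5) gives $I(t)\le I(0)$, while (7) and (i) give $I(t)\ge I(0)-Ct$. Also $I(0)>0$ by (A5). Together with Lemma 2, this proves (ii).

The large deviation lower bound for open sets follows from (i) and (ii). For a closed set $Y$, recall that $\tau(B_\varepsilon(x))\le CL$ by Lemma 1. Hence

$$\mu\{x:\tau(B_\varepsilon(x))/L\in Y\}\le CL\max_{k/L\in Y,\ k\le CL}p(\varepsilon,k).$$

Pass to a subsequence along which the maximizing $k/L$ converges to some $t\in Y$. Apply (6) if $t>0$ and (7) if $t=0$. This proves (iii). ∎

## 5. Rényi entropies and expanding maps

We can now compare $I$ with (1). Let

$$R(\delta)=(1-\delta)H(1/\delta-1)=-\delta\,\mathcal P(\phi/\delta).$$

Let $\widetilde R$ be the linear interpolation of $R$ between the points $\delta=1/m$, $m\ge1$, as in the theorem for cylinders. The conjecture says that $I(\delta\eta)$ equals $\eta R(\delta)$ or, in interpolated form, $\eta\widetilde R(\delta)$.

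**Theorem 2.** *In cases (E) and (H) the following alternative holds.*

*(a) If each of $\psi_\pm$ is cohomologous to a constant, then $I(\delta\eta)=\eta\widetilde R(\delta)$ for $0<\delta\le1$.*

*(b) Otherwise $I(\delta\eta)=O((1-\delta)^2)$ as $\delta\to1$. In particular, $I(\delta\eta)$ is strictly smaller than both $\eta R(\delta)$ and $\eta\widetilde R(\delta)$ for all $\delta<1$ close to $1$.*

By Livšic's theorem, the condition in (a) means that all periodic orbits have the same Lyapunov exponents. It does not involve $\mu$.

*Proof.* (a) Condition (4) now constrains only the masses $\nu_j(1)$, and it implies $\sum_j|j|\nu_j(1)=\eta$. For given masses, the least cost is $-\sum_j\nu_j(1)\mathcal P(|j|\phi)$.

In any cell, $|j|$ takes two consecutive values $m$ and $m+1$. The masses $a_m,a_{m+1}$ carried by these values satisfy

$$a_m+a_{m+1}=t,\qquad ma_m+(m+1)a_{m+1}=\eta.$$

So $I$ is affine on $[\eta/(m+1),\eta/m]$, and $I(\eta/m)=-(\eta/m)\mathcal P(m\phi)$.

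(b) Suppose that $\psi_+$ is not cohomologous to a constant; the case of $\psi_-$ is symmetric. Let $Q(s)=\mathcal P(\phi+s\psi_+)$, and let $\mu_s$ be the corresponding equilibrium state. Then $\mu_s(\psi_+)=Q'(s)$ and

$$-\mu_s(\phi)-h(\mu_s)=sQ'(s)-Q(s)=O(s^2).$$

The configuration $\nu_{(1,0)}=\mu_s/Q'(s)$, $\nu_{(0,1)}=\mu/\mu(\psi_-)$ therefore has cost $O(s^2)$. Its mass is $\eta-sQ''(0)/Q'(0)^2+O(s^2)$, and $Q''(0)>0$. Hence $I(t)=O((t-\eta)^2)$.

On the other hand, $h(\nu)\le-\nu(\phi)$ gives

$$R(\delta)=\min_\nu\{-\nu(\phi)-\delta h(\nu)\}\ge(1-\delta)\min_\nu\{-\nu(\phi)\}.$$

The last minimum is positive, and $\widetilde R$ inherits this affine lower bound. ∎

The failure is not an effect of interpolation. Consider the example of Sect. 4 of [14]: two affine branches on disjoint intervals of lengths $0.3$ and $0.2$, with Bernoulli weights $0.3$ and $0.7$. Put $\lambda=\mu(\psi_+)$. For an integer $m\ge2$, let $t=\eta/m=1/(m\lambda)$, and let $\nu$ be the Bernoulli measure with weights proportional to $0.3^m$ and $0.7^m$.

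The measure $\nu$ favours the steeper branch more than $\mu$ does, so $\nu(\psi_+)>\lambda$. Also $\nu(\psi_+)\le\log5<2\log(10/3)\le m\lambda$, so (5) applies. It gives

$$I(t)\le-\frac{\nu(\phi)}{\nu(\psi_+)}-t\,h(\nu)<-\frac{\nu(\phi)}\lambda-t\,h(\nu)=-t\,\mathcal P(m\phi)=\eta R(1/m).$$

Thus in that example (1) fails at *every* $\delta=1/m$ with $m\ge2$. The heuristic derivation replaces the exponent of each periodic orbit by $\lambda$, which is not legitimate in a sum dominated by atypical orbits.

Another assertion of [14], that $p$ and $P$ have the same exponent below the typical time, is true for expanding maps. By Theorem 1, the exponent of $P(\varepsilon,tL)$ is $\min_{[0,t]}I$, so this amounts to the following statement.

**Proposition 1.** *In case (E), $I$ is nonincreasing on $[0,\eta]$.*

*Proof.* Start from a minimizing configuration of mass $t'<\eta$. Transfer $\nu_{m+1}$ continuously to the vertex $m$, multiplying the transferred part by $(m+1)/m$. This preserves (4) and $\sum_jj\nu_j(\phi)$, and does not decrease the entropy.

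Repeat until everything sits at the vertex $1$. Then move along the segment that ends at $\mu/\mu(\psi_+)$, whose cost is zero. The cost never exceeds $I(t')$, and the mass passes through every value in $[t',\eta]$. ∎

## 6. Diffeomorphisms of surfaces

For smooth invariant measures the rate function has a simple form, which we state in dimensions one and two together.

**Proposition 2.** *Let $T$ be an expanding circle map with its absolutely continuous invariant probability ($D=1$), or an area-preserving Anosov diffeomorphism of the two-torus with normalized area ($D=2$). For $0<t\le t_{\max}$,*

$$I(t)=D-t\max\{h(\nu):\ \nu(\psi_+)\le D/t\},$$

*the maximum being over invariant probabilities. In particular, $I(t)=D-t\,h_{\rm top}$ for $t\le D/\lambda_{\rm top}$, where $\lambda_{\rm top}$ is the positive Lyapunov exponent of the measure of maximal entropy.*

*Proof.* Here $-\phi$, $\psi_+$ and $\psi_-$ are cohomologous. Given a configuration of mass $t$, let $\nu=t^{-1}\sum_j\nu_j$. By (4) the cost is $D-th(\nu)$, and $t\nu(\psi_+)\le\sum_j|j|\nu_j(\psi_+)=D$. This proves one inequality, and (5) is the other. ∎

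So short returns in these systems are governed by the topological entropy. As $\delta\to0$, the true exponent tends to $D$. The right side of (1) tends to $D\min_\nu\nu(\psi_+)/\mu(\psi_+)$, which is smaller unless $\psi_+$ is cohomologous to a constant. In view of Theorem 2(b), formula (1) therefore errs in both directions for one and the same system. For the cat map it is correct, by Theorem 2(a).

Proposition 1 has no analogue on surfaces, because the future and the past of an orbit may favour different parts of the space.

**Proposition 3.** *There are a linear horseshoe and times $0<t_0<t_1<\eta$ such that $I(t_0)<I(t_1)$ for the measure of maximal entropy. Hence, for $k\sim t_1L$, $p(\varepsilon,k)$ is smaller than $P(\varepsilon,k)$ by a power of $\varepsilon$.*

*Proof.* Take a horseshoe on $n$ symbols with $\ell=\log n\ge14$, so that $\phi=-\ell$. Let

$$\psi_+=\Lambda\big(\mathbf 1_{[0]}+\tfrac1{100}\big),\qquad\psi_-=\Lambda\big(\mathbf 1_{[1]}+\tfrac1{100}\big),$$

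where $[0]$ and $[1]$ are two of the one-symbol cylinders. These rates are realized by affine branches when $\Lambda$ is large. The factor $\Lambda$ only replaces $I(t)$ by $I(\Lambda t)/\Lambda$, so we compute with $\Lambda=1$. Then $\eta>100$.

Place the Dirac masses at the fixed points $\bar0$ and $\bar1$, each with weight $1/2.03$, at the vertices $(2,1)$ and $(1,2)$ respectively. This configuration has mass $t_0<1$ and cost less than $3\ell$.

Suppose that a configuration of mass $t_1=5/4$ had cost at most $3\ell$. Put $A_j=\nu_j[0]$, $B_j=\nu_j[1]$ and $C_j=\nu_j(1)-A_j-B_j$. Since $h(\nu_j)\le\ell C_j+\nu_j(1)\log3$, we would have

$$W:=\sum_j\big(|j|(A_j+B_j)+(|j|-1)C_j\big)\le3+\frac{t_1\log3}\ell<3.1.$$

Then $\sum_j|j|\nu_j(1)\le W+t_1<5$, and (4) gives $\sum_jj_+A_j\ge0.95$ and $\sum_jj_-B_j\ge0.95$. There are two cases, according to the parameters $a,b$ of the cell.

* If $a,b\ge1$, every vertex has $|j|\ge1+j_\pm$ and $|j|\ge2$. So $W\ge t_1+1.9>3.1$.
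* If $b=0$, then $j_-\le1$ and $j_+\le a+1$. So $t_1\ge0.95\,(1+1/(a+1))$, which forces $a\ge3$. The vertices with $j_-=1$ then have $|j|\ge4$, and $W\ge3.8$. The case $a=0$ is symmetric.

Both cases are contradictory, so $I(t_1)>3\ell>I(t_0)$. ∎

## 7. Linear endomorphisms of the torus in any dimension

For linear maps, arithmetic can take the place of conformality. This was observed in [18], where $\eta$ is computed for one $2\times2$ expanding matrix from the continued fraction of an eigendirection. We use norm forms for the same purpose.

Let $T$ be the map of $\mathbb T^D$ induced by a nonsingular integer matrix $A$ with no root of unity among its eigenvalues, and let $\mu$ be Haar measure. Factor the characteristic polynomial into monic irreducible integer polynomials $f_1\cdots f_r$, repetitions allowed. Put

$$D_i=\deg f_i,\qquad h_i=\sum_{f_i(\xi)=0}\log\max(1,|\xi|),\qquad\eta=\max_i\frac{D_i}{h_i}.$$

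By Kronecker's theorem, $h_i>0$. We write $x^+=\max(x,0)$.

**Theorem 3.** *Uniformly for $1\le k\le CL$,*

$$\log P(\varepsilon,k)=-\sum_i(D_iL-kh_i)^++O(\log L).$$

*Moreover, $\tau(B_\varepsilon(x))\le\eta L+O(\log L)$ uniformly in $x$. Consequently $\tau(B_\varepsilon(x))/L$ satisfies the large deviation principle with rate function $\sum_i(D_i-th_i)^+$ on $[0,\eta]$ and $+\infty$ beyond.*

*Proof.* Let $\pi:\mathbb R^D\to\mathbb T^D$ be the projection and $B$ the open unit ball. Put $K=\varepsilon(B+A^kB)$. The ball $B_\varepsilon(x)$ meets its $k$-th image exactly when $(A^k-1)x\in\pi K$. Since $A^k-1$ is nonsingular, it preserves $\mu$. So this event has measure $\mu(\pi K)$.

Let $\Theta$ act on the generalized eigenspace of each eigenvalue $\xi$ as multiplication by $\max(1,|\xi|^k)$. It is a real polynomial in $A$. Put $Q=\varepsilon\Theta B$. The Jordan form gives $L^{-C}Q\subset K\subset L^CQ$. For $a\ge1$, the body $aQ$ is covered by $(2a+1)^D$ translates of $Q$. Hence $\mu(\pi K)=L^{O(1)}\mu(\pi Q)$. We claim that

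$$\mu(\pi Q)\asymp\prod_i\min(1,v_i),\qquad\text{where }v_i=\varepsilon^{D_i}e^{kh_i}.\tag{13}$$

For each ordering of the factors, there is a flag of rational invariant subspaces $0=V_0\subset\dots\subset V_r=\mathbb R^D$ such that $A$ has characteristic polynomial $f_i$ on $V_i/V_{i-1}$. Order the factors so that $v_i\ge1$ exactly for $i\le i_1$. Projecting onto the torus $\mathbb R^D/(V_{i_1}+\mathbb Z^D)$ gives the upper bound in (13).

For the lower bound, each fibre of $\pi$ meets $Q$ in at most $\#(2Q\cap\mathbb Z^D)$ points, and $Q$ has volume $\asymp\prod_iv_i$. Counting successively along the flag gives $\#(2Q\cap\mathbb Z^D)\le\prod_iN_i$. Here $N_i$ is the number of points of the quotient lattice in the image of $2^rQ\cap V_i$ in $V_i/V_{i-1}$.

On this quotient, choose eigencoordinates $\ell_\xi$, one for each root of $f_i$, that are Galois conjugate and have algebraic integer coefficients in a lattice basis. Since $f_i$ is irreducible, $\prod_\xi\ell_\xi$ is a nonzero integer at every nonzero lattice point.

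The image above lies in the box $|\ell_\xi|\le C\varepsilon\max(1,|\xi|^k)$, whose radii have product $O(v_i)$. Subdivide one real coordinate, or one conjugate pair of coordinates, so as to cut the box into $O(1+v_i)$ pieces within which all differences satisfy $\prod_\xi|\ell_\xi|<1$. Each piece contains at most one lattice point. So $N_i\le C\max(1,v_i)$, and (13) follows.

The quantity $P(\varepsilon,k)$ lies between $\mu(\pi K)$ and the sum of the analogous quantities over all times up to $k$. This proves the first assertion.

For $k=\lceil\eta L\rceil$ we have obtained $\mu(\pi K)\ge L^{-C}$. Kneser's inequality [13] states that $\mu(U+V)\ge\min(1,\mu(U)+\mu(V))$ for nonempty open subsets of a torus. Also $U+V$ is the whole torus if $\mu(U)+\mu(V)>1$. Hence $\pi(nK)=\mathbb T^D$ for some integer $n=O(L^C)$.

But $nK$ is the set $K$ associated with the radius $n\varepsilon$. So every ball of radius $n\varepsilon$ returns by time $\lceil\eta L\rceil$, which gives the second assertion. The large deviation principle follows from the two assertions, because the rate function is continuous and strictly decreasing on $[0,\eta]$. ∎

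With the value $H\equiv\sum_ih_i$ appropriate to Haar measure, the right side of (1) at $t=\delta\eta$ is $(\eta-t)\sum_ih_i$. It agrees with the rate function of Theorem 3 exactly when all the ratios $D_i/h_i$ coincide. This includes every irreducible $A$, conformal or not.

## 8. Conclusions

We have found the exact exponent of the distribution of first-return times of balls, and the full large deviation principle, for all Gibbs measures on mixing conformal repellers and conformal hyperbolic sets. The answer, formula (3), depends on the joint pressure of the potential and the expansion rates. It reduces to the interpolated Rényi formula of Mantica and Vaienti exactly when the expansion rates do not fluctuate.

For the smooth measures of Proposition 2, the early part of the distribution measures the topological entropy. For horseshoes, the distribution can have dips whose depth is a power of $\varepsilon$, which the cumulative distribution does not detect.

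Without conformality we have treated Haar measure for linear maps of tori, where the rate function reflects the factorization of the characteristic polynomial. Nonlinear nonconformal systems and nonuniformly hyperbolic systems lie outside the scope of these proofs.
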